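\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Proj}{Proj}
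\DeclareMathOperator{\lk}{lk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\newcommand{\tH}{\widetilde H}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt,topsep=4pt}

\title[Blowup algebras of edge ideals]{Local cohomology and the Eisenbud--Goto inequality for blowup algebras of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the local cohomology of the Rees algebra and of the toric ring of an arbitrary graph in terms of Tutte's inequalities. We deduce that both algebras satisfy the Eisenbud--Goto inequality, and that their regularities are at most $2\nu$ and $2\nu-2$, where $\nu$ is the matching number. These bounds are sharp. We also show that the affine charts of the blowup resolve every power of the edge ideal, not only the large powers.
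\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph with vertex set $V$ of size $n$ and nonempty edge set $E$. Let $I=I(G)$ be its edge ideal in the polynomial ring $S=k[x_v\mid v\in V]$ over a field $k$. The powers of $I$ are assembled in two blowup algebras, the \emph{Rees algebra} and the \emph{edge ring}, or toric ring,
$$
\RR(G)=S[It]\qquad\text{and}\qquad k[G]=k[x_ux_v\mid uv\in E].
$$
We give degree one to the generators $x_v$ and $x_ux_vt$ of the first algebra and to the generators $x_ux_v$ of the second. Regularity and codimension are taken over the polynomial rings on these generators.

The individual powers of $I$ have recently become well understood. H\`a~\cite{Ha} and Dupont Garc\'ia~\cite{DG} proved the Nevo--Peeva conjecture, and Dupont Garc\'ia and Mart\'inez-Bernal~\cite{DM} found a formula for $\reg I^q$; see also~\cite{Depth,LQ} for depth and linear quotients. Much less is known about the two algebras. H\`a's proof examines $\RR(G)$ on the charts where one edge is inverted. It applies only to large powers because the local cohomology of $\RR(G)$, which measures what the charts miss, is not controlled. Local cohomology also determines the regularity of $\RR(G)$ and $k[G]$. These toric rings have arbitrary dimension and codimension, and they can be far from Cohen--Macaulay~\cite{HHKO}. They are therefore a natural test for the following conjecture.

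\begin{conjecture}[Eisenbud--Goto~\cite{EG}, toric case]\label{conj:EG}
Every standard graded toric ring $R$ satisfies $\reg R\leq\deg R-\codim R$.
\end{conjecture}

Our main result proves Conjecture~\ref{conj:EG} for both blowup algebras of every graph, gives the best possible bounds for their regularity in terms of the matching number, and shows that the charts miss nothing in nonnegative degrees.

\begin{theorem}\label{thm:main}
Let $G$ be a finite simple graph with matching number $\nu\geq1$, and let $k$ be any field.
\begin{enumerate}
\item The rings $k[G]$ and $\RR(G)$ satisfy the Eisenbud--Goto inequality.
\item One has $\reg k[G]\leq2\nu-2$ and $\reg\RR(G)\leq2\nu$. Each bound is attained for every value of $\nu$.
\item Let $\RR_+$ be the ideal of $\RR(G)$ generated by $It$. For every $i$, the module $H^i_{\RR_+}(\RR(G))$ vanishes in every $t$-degree $q\geq0$.
\end{enumerate}
\end{theorem}

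Part (iii) says that the \v Cech complex $0\to I^q\to\bigoplus_{e\in E}e^qS[I/e]\to\cdots$ of the edge charts is exact for all $q\geq0$. It follows that $\dim_k(I^q)_{2q+j}$ is a polynomial in $q$ from $q=0$ on. For a gapfree graph, it also follows that the nonlinear Betti numbers of the powers are dimensions of sheaf cohomology groups of the linear strand; see Corollary~\ref{cor:powers}.

All three parts come from an analogue of Hochster's formula. For $a\in\ZZ^V$ and $U\subseteq V$, put $a(U)=\sum_{v\in U}a_v$ and $|a|=a(V)$. For an induced subgraph $H$, let $\odd_a(H)$ be the number of components $C$ of $H$ with $a(C)$ odd. The \emph{Tutte poset} $\TT_a$ consists of the pairs $(A,T)\neq(\varnothing,\varnothing)$ of disjoint vertex sets such that all neighbors of $T$ lie in $A$ and
$$
a(A)-a(T)\geq\odd_a(G-A-T).
$$
The pairs are ordered by componentwise inclusion.

\begin{theorem}\label{thm:formula}
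Let $G$ be connected and not bipartite, and let $\mm$ be the graded maximal ideal of $k[G]$. For every $a\in\ZZ^V$ with $|a|$ even and every $i$,
$$
H^i_\mm(k[G])_a\cong\tH_{n-1-i}(\TT_a;k).
$$
\end{theorem}

This covers every Rees algebra, since $\RR(G)$ is the edge ring of the cone over $G$. Homology cannot be removed from the statement: Example~\ref{ex:depth} shows that the depth of an edge ring can depend on the characteristic.

Earlier upper bounds by the matching number require normality, which was characterized by Ohsugi and Hibi~\cite{OH} and by Simis, Vasconcelos and Villarreal~\cite{SVV}. Cid-Ruiz~\cite{CR} treated Rees algebras of bipartite graphs. Herzog and Hibi~\cite{HH1,HH2} proved that $\reg\RR(G)\leq\nu+1$ and $\reg k[G]\leq\nu$ when these rings are normal, and Linh, Tran and Vu~\cite{LTV} determined the regularity of normal Rees algebras. Without normality, H\`a, Kara and O'Keefe~\cite{HKO} obtained lower bounds from induced subgraphs.

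The Eisenbud--Goto inequality fails for general prime ideals~\cite{MP}. It holds for Cohen--Macaulay domains~\cite{EG}, for curves~\cite{GLP}, and for toric rings of codimension two~\cite{PS}. Hofscheier, Katth\"an and Nill~\cite{HKN} proved its analogue for the normalization of a toric ring, and we use their theorem for the part of the local cohomology that comes from the normalization.

Our starting point is the description of the local cohomology of a semigroup ring by the faces of its cone; see~\cite{TH} and~\cite[Chapter~13]{MS}. For an edge ring, Tutte's theorem decides which faces contribute. The main combinatorial step is Theorem~\ref{thm:acyclic}: the Tutte inequalities violated by a given vector form an acyclic poset, unless there are none. Lefschetz duality then replaces the faces by $\TT_a$. The advantage of $\TT_a$ is that it can be deformed by adding and deleting vertices of $G$. In this way we bound the degrees $a$ for which it has homology, and we show that it is highly connected when deleting a few vertices leaves many components on which $a$ is nonnegative.

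The paper is organized as follows. Section~\ref{sec:tutte} proves the acyclicity theorem. In Section~\ref{sec:lc}, we prove Theorem~\ref{thm:formula}, establish the two estimates just mentioned, and deduce Theorem~\ref{thm:main}.

\section{Tutte's inequalities and acyclicity}\label{sec:tutte}

In this section we study the set of Tutte inequalities that fail for a given vector. Until Subsection~\ref{subsec:main}, the graph $G$ is connected and not bipartite, and $a\in\ZZ^V$ has even sum.

All homology has coefficients in $k$, and a poset is identified with its order complex. A complex is \emph{acyclic} if all its reduced homology vanishes. The empty poset has $\tH_{-1}=k$ and is not acyclic. We use the nerve lemma, Quillen's fiber lemma, the carrier lemma, and the fact that comparable order preserving maps are homotopic; see~\cite[Section~10]{Bj}.

We identify an edge $uv$ with the vector $\ee_u+\ee_v$, so that $k[G]$ is the semigroup ring of $Q=\NN E$. The group $\ZZ E$ consists of the vectors of even sum, and $\dim k[G]=n$. The dual cone
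$$
D=\{y\in\mathbb R^V\mid y_u+y_v\geq0\text{ for all }uv\in E\}
$$
is pointed and has dimension $n$. Its faces are the sets $D_F=\{y\in D\mid\langle y,e\rangle=0\text{ for }e\in F\}$ with $F\subseteq E$.

\begin{definition}
Let $\LL=D\cap\{0,1,-1\}^V$. We identify $y\in\LL$ with the pair $(A,T)$ of the sets where $y$ equals $1$ and $-1$, and order $\LL$ by componentwise inclusion. Put
$$
\delta(y)=\langle y,a\rangle-\odd_a(G-\supp y),\qquad
\VV_a=\{y\in\LL\mid\delta(y)<0\}.
$$
\end{definition}

A pair $(A,T)$ of disjoint sets lies in $\LL$ exactly when all neighbors of $T$ lie in $A$. Thus $\TT_a=\{y\in\LL\setminus\{0\}\mid\delta(y)\geq0\}$. Note that $\delta(y)\equiv|a|\equiv0\pmod 2$ and $\delta(0)=0$.

\begin{example}\label{ex:triangles}
Let $G$ consist of $m\geq1$ disjoint triangles and a vertex $v_0$ adjacent to all their vertices. Let $a$ equal $m-2$ at $v_0$ and $-1$ elsewhere. Take $0\neq y\in\LL$, and suppose that $y$ is nonzero on exactly $p$ triangles. Its sum on each of these is at least one. If $y_{v_0}=1$, then $\delta(y)\leq(m-2)-p-(m-p)<0$. If $y_{v_0}=0$, then $\delta(y)\leq-p<0$. If $y_{v_0}=-1$, then $\delta(y)=2-4m<0$. Hence $\TT_a$ is empty.
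\end{example}

Tutte's theorem on perfect $b$-matchings~\cite[Section~31.1]{Sch} states that a vector $b\in\NN^V$ lies in $Q$ if and only if $b(A)\geq b(T)+\odd_b(G-A-T)$ for every $A\subseteq V$, where $T$ is the set of isolated vertices of $G-A$. We need it in the following form.

\begin{lemma}\label{lem:tutte}
Let $F\subseteq E$. Then $a\in Q+\ZZ F$ if and only if $\VV_a\cap D_F=\varnothing$. Moreover, $\VV_a\cap D_F=\VV_{a'}$ for some $a'$ of even sum.
\end{lemma}

\begin{proof}
Suppose that $a$ is a sum of edges, and let $y\in\LL$. Each odd component of $G-\supp y$ is joined to $\supp y$ by one of these edges $e$, and $\langle y,e\rangle=1$. Hence $\delta(y)\geq0$. Conversely, if $\VV_a=\varnothing$, then $a_v\geq\delta(\ee_v)\geq0$ for all $v$, and Tutte's theorem gives $a\in Q$. This settles the case $F=\varnothing$.

In general, put $a'=a+2N\sum_{e\in F}e$ with $N$ large. Then $a\in Q+\ZZ F$ if and only if $a'\in Q$. Passing from $a$ to $a'$ leaves $\delta$ unchanged on $D_F$ and increases it by at least $2N$ on the rest of $\LL$. Thus $\VV_{a'}=\VV_a\cap D_F$.
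\end{proof}

\begin{theorem}\label{thm:acyclic}
The poset $\VV_a$ is acyclic or empty.
\end{theorem}

The proof rests on a lemma about families of sets. It is an analogue for order complexes of Lawrence's characterization of lopsided sets by the absence of antipodal symmetry~\cite{La}.

\begin{lemma}\label{lem:antipodal}
Let $U$ be a finite set, and let $\FF\subseteq2^U$ be nonempty and not acyclic. Suppose that the intersection of $\FF$ with every proper interval of $2^U$ is acyclic or empty. Then $\varnothing\notin\FF$, and $\FF$ contains two complementary subsets of $U$.
\end{lemma}

\begin{proof}
Since $\FF$ is not a cone, it contains neither $\varnothing$ nor $U$. Let $\Lambda$ be the simplicial complex of subsets of $U$ that contain no member of $\FF$. Let $\Lambda'$ be the complex of subsets that contain no complement of a member. Both complexes contain $\varnothing$, and neither contains $U$.

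Let $Y\subseteq U$ be nonempty with $Y\notin\FF$. If $\FF\cap2^Y$ is empty, then the restriction $\Lambda|_Y$ is a simplex. Otherwise, the order complex of $\FF\cap2^Y$ is covered by those of the families $\FF\cap2^{Y\setminus\{u\}}$ with $u\in Y$, and all intersections of these are acyclic or empty. The nerve of this cover is $\{X\subseteq Y\mid Y\setminus X\notin\Lambda\}$, the Alexander dual of $\Lambda|_Y$. Thus $\Lambda|_Y$ is acyclic exactly when $\FF\cap2^Y$ is acyclic or empty. In particular, $\Lambda$ is not acyclic, whereas $\Lambda|_{U\setminus X}$ is acyclic for every nonempty $X\in\Lambda'$.

Suppose that $X\in\Lambda'\setminus\Lambda$. Then $\Lambda$ is the union of the complexes $\Lambda|_{U\setminus\{u\}}$ with $u\in X$. These complexes and all their intersections are acyclic, so $\Lambda$ is acyclic, a contradiction. Hence $\Lambda'\subseteq\Lambda$. The hypotheses are invariant under complementation, so $\Lambda=\Lambda'$. A minimal nonface of this complex is both a member of $\FF$ and the complement of a member.
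\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:acyclic}}]
We first eliminate the negative coordinates. For a connected vertex set $C$, put $w(C)=a_v$ if $C=\{v\}$ and $a_v\geq0$. In all other cases, let $w(C)\in\{0,1\}$ be the parity of $a(C)$. Thus $w(C)\geq0$ and $w(C)\equiv a(C)\pmod2$. For $A\subseteq V$, set
$$
f(A)=a(A)-\sum_Cw(C),\qquad\FF=\{A\subseteq V\mid f(A)<0\},
$$
where $C$ runs over the components of $G-A$. Let $T_A$ be the set of isolated vertices $v$ of $G-A$ with $a_v\geq0$. Then $f(A)=\delta(A,T_A)$ is the least value of $\delta(A,T)$ over all $T$. Hence $(A,T)\mapsto A$ is an order preserving map $\VV_a\to\FF$.

Fix $A\in\FF$. For $(A',T')\in\VV_a$ with $A'\supseteq A$, consider
$$
(A',T')\geq(A'\setminus T_A,T')\leq(A'\setminus T_A,T'\cup T_A)\geq(A,T_A).
$$
All neighbors of $T_A$ lie in $A$, and $a\geq0$ on $T_A$. Therefore the two middle pairs lie in $\LL$, and $\delta$ is no larger on them than on $(A',T')$. They depend on $(A',T')$ in an order preserving way, so the preimage of $\FF_{\geq A}$ is contractible. By the fiber lemma, $\VV_a$ and $\FF$ are homotopy equivalent.

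We now show that $\FF$ meets every interval $[A_0,A_1]$ of $2^V$ in an acyclic or empty poset. Take a minimal interval for which this fails, and put $U=A_1\setminus A_0$. Call the components of $G-A_1$ \emph{blocks}. For $X\subseteq U$, define
$$
\sigma(X)=a(X)-\sum_Bw(B),
$$
where $B$ runs over the blocks whose set of neighbors in $U$ is nonempty and contained in $X$. In particular, $\sigma(\varnothing)=0$.

\smallskip
\noindent\emph{Case 1: $\sigma(X)\leq0$ for some nonempty $X\subseteq U$.} Choose $X$ minimal. Let $A\in[A_0,A_1]$, let $C$ be a component of $G-A$ that meets $X$, and put
$$
d_C=\sum_{C'}w(C')-a(X\cap C),
$$
where $C'$ runs over the components of $G[C\setminus X]$. Every block counted in $\sigma(X)$ but not in $\sigma(X\setminus C)$ is one of these components. Hence $d_C\geq\sigma(X\setminus C)-\sigma(X)\geq0$. Also $d_C\equiv a(C)\pmod2$, and $d_C=-a_v$ if $C=\{v\}$. It follows that $d_C\geq w(C)$ in all cases. Summing over $C$ gives $f(A\cup X)\leq f(A)$. Thus $A\mapsto A\cup X$ deforms $\FF\cap[A_0,A_1]$ onto $\FF\cap[A_0\cup X,A_1]$, contrary to the minimality of the interval.

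\smallskip
\noindent\emph{Case 2: $\sigma(X)\geq1$ for every nonempty $X\subseteq U$.} By Lemma~\ref{lem:antipodal}, we have $f(A_0)\geq0$, and there is a partition $U=X\sqcup X'$ with $f(A_0\cup X)<0$ and $f(A_0\cup X')<0$. Put $c=a(A_0)-\sum_Bw(B)$, where $B$ runs over the blocks with no neighbor in $U$. These blocks are components of $G-A_0$, so $c\geq f(A_0)\geq0$. We have
$$
f(A_0\cup X)=c+\sigma(X)-\sum_Cw(C),
$$
where $C$ runs over the components of $G-A_0-X$ that meet $X'$. A block counted in $\sigma(X')$ lies in one such component together with all its neighbors in $U$. Hence $\sigma(X')=\sum_C\sigma(X'\cap C)$. If $C=\{v\}$, then $\sigma(X'\cap C)=a_v=w(C)$. Otherwise $\sigma(X'\cap C)\geq1\geq w(C)$. Therefore
$$
f(A_0\cup X)\geq c+\sigma(X)-\sigma(X').
$$
Adding the symmetric inequality gives $f(A_0\cup X)+f(A_0\cup X')\geq2c\geq0$, a contradiction.
\end{proof}

\section{Local cohomology and regularity}\label{sec:lc}

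We now convert Theorem~\ref{thm:acyclic} into a formula for local cohomology. We then locate the homology of the Tutte posets precisely enough to bound
\begin{equation}\label{eq:reg}
\reg k[G]=\max\{i+|a|/2\mid H^i_\mm(k[G])_a\neq0\}.
\end{equation}

\subsection{The formula and a reduction}\label{subsec:formula}

We begin with the formula stated in the introduction.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:formula}}]
The modules $H^i_\mm(k[G])$ are the cohomology of the Ishida complex~\cite[Theorem~13.24]{MS}. Its $i$th term is the direct sum of the rings $k[Q+\ZZ F]$, where $F$ runs over the sets of edges lying in the $i$-dimensional faces of the cone $\mathbb R_{\geq0}E$. Let $\Pi$ be a polytope that is a cross section of $D$. Each such $F$ corresponds to the face $\Pi\cap D_F$ of dimension $n-1-i$. By Lemma~\ref{lem:tutte}, the degree $a$ part of the Ishida complex is the augmented cellular chain complex of the subcomplex $Z$ of $\Pi$ formed by the faces with $\VV_a\cap D_F=\varnothing$. Thus $H^i_\mm(k[G])_a\cong\tH_{n-1-i}(Z)$.

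The hyperplanes $y_u=0$ and $y_u=\pm y_v$ cut $\mathbb R^V$ into simplicial cones, spanned by the chains of nonzero vectors in $\{0,1,-1\}^V$. Every face of $D$ is a union of such cones. Hence the order complex of $\LL\setminus\{0\}$ triangulates $\Pi$, and each face of $\Pi$ is an induced subcomplex. The posets $\TT_a$ and $\VV_a$ are induced subcomplexes on complementary vertex sets, and $Z\subseteq\TT_a$.

Let $\Phi$ be a $d$-dimensional face of $\Pi$ that is not in $Z$. By Lemma~\ref{lem:tutte} and Theorem~\ref{thm:acyclic}, the complex $B=\VV_a\cap\Phi$ is acyclic. The space $M=\Phi\setminus B$ is an oriented manifold with boundary $\partial\Phi\setminus B$, and the pair $(M,\partial M)$ deformation retracts onto $(\TT_a\cap\Phi,\TT_a\cap\partial\Phi)$. Lefschetz duality gives
$$
H_j(\TT_a\cap\Phi,\TT_a\cap\partial\Phi)\cong H_c^{d-j}(M)\cong H^{d-j}(\Phi,B)=0
$$
for all $j$. We obtain $\TT_a$ from $Z$ by attaching the pieces $\TT_a\cap\Phi$ in order of increasing dimension, and no attachment changes homology.
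\end{proof}

We next retract $\TT_a$ onto a smaller poset. The argument is modeled on the persistency theorem of Nemhauser and Trotter~\cite{NT}. Fix $0<\varepsilon<1/(2|E|)$ and put $a^\varepsilon=a+\varepsilon\sum_{e\in E}e$. Choose $z\in\LL$ maximizing $\langle z,a^\varepsilon\rangle$ and, subject to this, having maximal support. For $x\in\{0,1,-1\}^V$, optimality and integrality give
\begin{equation}\label{eq:optimal}
z+x\in\LL\quad\Longrightarrow\quad\langle x,a^\varepsilon\rangle\leq0\quad\Longrightarrow\quad\langle x,a\rangle\leq0.
\end{equation}
Put $W=\supp z$ and $P=V\setminus W$. Write $y|_U$ for the vector that agrees with $y$ on $U$ and is zero elsewhere. A set $J\subseteq W$ is \emph{closed} if $z|_J\in\LL$, that is, if $J$ contains the neighbors of each $v\in J$ with $z_v=-1$. For $J\subseteq W$, put
$$
b(J)=\sum_{v\in J}z_va_v\qquad\text{and}\qquad\delta(J)=b(J)-\odd_a(G-J).
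$$
Let $\JJ$ be the poset of nonempty closed sets $J$ with $\delta(J)\geq0$.

\begin{proposition}\label{prop:reduction}
With this notation, the following hold.
\begin{enumerate}
\item If $z_v\neq1$, then $a_v\leq-1$. Every component of $G[P]$ contains an odd cycle.
\item The posets $\TT_a$ and $\JJ$ are homotopy equivalent.
\item If $W=\varnothing$, then $\TT_a$ is empty and $-a$ lies in the interior of $\mathbb R_{\geq0}E$.
\item If $W\neq\varnothing$ and $\TT_a$ is not acyclic, then $0\leq b(W)\leq\odd_a(G[P])-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $z_v\neq1$, then $z+\ee_v\in\LL$, so $a_v<a_v^\varepsilon\leq0$. Suppose that a component $C$ of $G[P]$ is bipartite. Let $x$ equal $1$ and $-1$ on its two sides and zero elsewhere. Since $z=1$ on the neighbors of $C$ outside $C$, both $z+x$ and $z-x$ lie in $\LL$. Then $z+x$ is a maximizer with larger support, a contradiction.

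(ii) and (iii). For $y\in\LL$, the set $J(y)=\{v\mid y_v=z_v\neq0\}$ is closed. Let $C$ be a component of $G-J(y)$. The vector $z+y|_C$ has entries in $\{0,1,-1\}$. It satisfies the inequalities of the edges inside $C$, and it equals $1$ on the neighbors of $C$ outside $C$. Hence it lies in $\LL$. By~\eqref{eq:optimal}, the integer
$$
\langle y|_C,a\rangle-\odd_a(G[C]-\supp y)
$$
is nonpositive. It has the parity of $a(C)$, so it is at most $-1$ when $a(C)$ is odd. Summing over $C$ gives $\delta(y)\leq\delta(J(y))$.

If $y\neq0$ and $J(y)=\varnothing$, then $C=V$, and $\langle y,a\rangle<\langle y,a^\varepsilon\rangle\leq0$. This proves (iii), since $\LL$ generates $D$. It also shows that $J(y)\in\JJ$ for all $y\in\TT_a$. The order preserving map $y\mapsto z|_{J(y)}\leq y$ is therefore a deformation retraction of $\TT_a$ onto a copy of $\JJ$.

(iv) Taking $x=-z$ in~\eqref{eq:optimal} gives $b(W)\geq0$. If $\delta(W)\geq0$, then $W$ is the greatest element of $\JJ$, and $\TT_a$ is acyclic. Hence the even integer $\delta(W)$ is at most $-2$.
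\end{proof}

\begin{example}\label{ex:depth}
Let $H$ be a bipartite graph with sides $U_1,U_2$, at least one edge, and independence complex $\Delta$. Form $G$ by adding two disjoint triangles and joining one vertex $c_j$ of the $j$th triangle to all of $U_j$. We claim that
$$
\depth k[G]=7+\depth k[\Delta].
$$
The triangles are the only odd cycles of $G$. Suppose that $H^i_\mm(k[G])_a\neq0$ with $i<n$. By Proposition~\ref{prop:reduction}, the graph $G[P]$ has exactly two components, both odd, and $b(W)=0$. Hence $P$ consists of the triangles and a face $X$ of $\Delta$. Every vertex of $W$ has a neighbor in $P$, so $z=1$ on $W$. Then~\eqref{eq:optimal} gives $a\geq0$ on $W$, and thus $a=0$ on $W$. Conversely, each $X\in\Delta$ arises in this way from $a=-\ee_{c_1}-\ee_{c_2}-N\sum_{e\subseteq P}e$ with $N$ large.

For such a degree, $\JJ$ consists of the nonempty $J\subseteq W$ for which $H-J$ has an edge. This is the face poset of the Alexander dual of $\lk_\Delta X$ on the ground set $W$. Therefore $H^i_\mm(k[G])_a\cong\tH^{i-|X|-8}(\lk_\Delta X)$, and the claim follows from Hochster's formula for the local cohomology of $k[\Delta]$.

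There is a bipartite graph whose independence complex is homotopy equivalent to the suspension of the real projective plane~\cite[Section~6]{NR}. Let $H$ be obtained from it by replacing every vertex by four nonadjacent twins. The homotopy type is unchanged, and the link of a nonempty face with fewer than four vertices is a cone. Thus $\depth k[G]=10$ in characteristic two, while $\depth k[G]\geq11$ in every other characteristic.
\end{example}

\subsection{Degree and connectivity estimates}\label{subsec:estimates}

We keep the notation of Proposition~\ref{prop:reduction}. The two results of this subsection bound the two summands in~\eqref{eq:reg}.

\begin{lemma}\label{lem:degree}
If $\TT_a$ is not acyclic, then $|a|/2\leq a(X)-1$ for every independent set $X$ of $G$.
\end{lemma}

\begin{proof}
Let $y=(V\setminus X,X)\in\LL$. We must show that the even integer $\langle y,a\rangle=|a|-2a(X)$ is negative. If $W=\varnothing$, this follows from Proposition~\ref{prop:reduction}(iii).

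Assume that $W\neq\varnothing$. For each component $C$ of $G[P]$, we have $z+y|_C\in\LL$. Thus $\langle y|_C,a\rangle$ is nonpositive, and it has the parity of $a(C)$. It follows that $\langle y|_P,a\rangle\leq-\odd_a(G[P])$. Let $W'$ be the set where $y=-z$. The set $W\setminus W'=J(y)$ is closed, so $b(W')\geq0$ by~\eqref{eq:optimal}. Hence $\langle y|_W,a\rangle=b(W)-2b(W')\leq b(W)$. Proposition~\ref{prop:reduction}(iv) now gives $\langle y,a\rangle\leq-2$.
\end{proof}

\begin{proposition}\label{prop:connectivity}
Let $A\subseteq V$ be nonempty, and let $C_1,\ldots,C_c$ be distinct components of $G-A$ on which all entries of $a$ are nonnegative. Then $\tH_j(\TT_a)=0$ for $j<c-|A|$.
\end{proposition}

\begin{proof}
Put $d=c-|A|+1$. We may assume that $d\geq1$, and we must show that $\tH_j(\JJ)=0$ for $j\leq d-2$. Let $V^+=C_1\cup\cdots\cup C_c$ and $C_0=V\setminus(A\cup V^+)$. For a possibly empty chain $\gamma$ in $\JJ$, let $\Gamma_\gamma$ be the simplicial complex of sets $Y\subseteq V^+$ with the following property: for each $J\in\gamma\cup\{\varnothing\}$, any two vertices of $A$ that are connected in $G-J$ remain connected in $G-J-Y$.

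\smallskip
\noindent\emph{Step 1: $\tH_j(\Gamma_\gamma)=0$ for $j\leq d-2$.} Write $\gamma\cup\{\varnothing\}$ as $J_1\supset\cdots\supset J_r=\varnothing$. A \emph{connector} is a triple $(l,i,\{u,v\})$ with $1\leq l\leq r$, $0\leq i\leq c$, and distinct $u,v\in A$. We call $l$ its level and $i$ its type. It is \emph{available} for $Y\subseteq V^+$ if $G-J_l-Y$ contains a path from $u$ to $v$ with all interior vertices in $C_i$. Availability depends only on $Y\cap C_i$, and it is preserved when $Y$ shrinks.

Fix a total order on the connectors in which the level is nondecreasing. Scan them in this order, and keep a connector if it is available and its ends are not yet joined by the connectors already kept. The result is a forest $\tau(Y)$ on the vertex set $A$. Two distinct vertices of $A$ are connected in $G-J_l-Y$ exactly when they are joined by connectors of $\tau(Y)$ of level at most $l$. Hence $\tau(Y)$ determines whether $Y\in\Gamma_\gamma$.

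If $Y'\subseteq Y$ and $\tau(Y')\neq\tau(Y)$, then the first connector at which the two forests differ belongs to $\tau(Y')$. The lexicographic order on forests therefore filters $\Gamma_\gamma$ by subcomplexes. Grade the augmented chain complex by $|Y|$. Each subquotient of the filtration is spanned by the sets $Y$ with a fixed forest $\tau(Y)=\tau$. This equality holds exactly when all connectors of $\tau$ are available and every other connector whose ends are not joined by earlier connectors of $\tau$ is unavailable. These are separate conditions $Y\cap C_i\in\FF_i$ for $1\leq i\leq c$. Thus the subquotient is the tensor product of the complexes spanned by the families $\FF_i\subseteq2^{C_i}$.

If $\tau$ has no connector of type $i$, then $\FF_i$ is closed under taking supersets. Either $\FF_i=2^{C_i}$, whose complex is exact, or $\varnothing\notin\FF_i$. In both cases this factor has no homology in degree zero. Since $\tau$ has at most $|A|-1$ connectors, there are at least $d$ such factors. By the K\"unneth formula, the subquotient has homology only in degrees $|Y|\geq d$. This proves Step~1.

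\smallskip
\noindent\emph{Step 2: moving inside $\JJ$.} By Proposition~\ref{prop:reduction}(i), we have $z=1$ on $V^+$. Thus a closed set stays closed when vertices of $V^+$ are added to it. For a closed set $J$, let $\overline J$ be the union of $J$ and the components of $G-J$ contained in $V^+$. This operation preserves inclusions. We claim that
\begin{equation}\label{eq:move}
\delta(\overline{J\cup Y})\geq\delta(J)\geq0\qquad\text{for }J\in\gamma\cup\{\varnothing\}\text{ and }Y\in\Gamma_\gamma.
\end{equation}
Let $C$ be a component of $G-J$. A path between two vertices of $C\setminus V^+$ enters and leaves $V^+$ through $A$, so it can be rerouted to avoid $Y$. Hence $C\setminus\overline{J\cup Y}$ is connected or empty. The vertices removed from $C$ have nonnegative total weight, and this weight is at least one if the parity of the component changes. Summing over $C$ proves~\eqref{eq:move}.

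In particular, $Y\mapsto\overline Y$ defines a map $g$ from the barycentric subdivision of $\Gamma_\varnothing$ to $\JJ$. By Step~1, the complex $\Gamma_\varnothing$ has a vertex, so $\JJ\neq\varnothing$. This settles the case $d=1$.

\smallskip
\noindent\emph{Step 3: the case $d\geq2$.} Let $\mathcal E\subseteq\JJ\times\Gamma_\varnothing$ be the union of the cells $\gamma\times Y$, where $\gamma$ is a nonempty chain and $\varnothing\neq Y\in\Gamma_\gamma$. This is a subcomplex of the product. Let $p_1,p_2$ be its projections. Filtering by the skeleta of $\JJ$ gives a spectral sequence with
$$
E^1_{s,t}=\bigoplus_{\dim\gamma=s}H_t(\Gamma_\gamma).
$$
By Step~1, its row $t=0$ is the chain complex of $\JJ$, and its rows $1\leq t\leq d-2$ vanish. Hence $p_1$ induces an isomorphism on homology in degrees at most $d-2$.

On the other hand, both $p_1$ and $g\circ p_2$ send the cell $\gamma\times Y$ into the subposet of $\JJ$ below $\overline{\max\gamma\cup Y}$. This subposet is a cone by~\eqref{eq:move}. By the carrier lemma, $p_1$ is homotopic to $g\circ p_2$, which factors through $\Gamma_\varnothing$. So $p_1$ induces zero on $\tH_j$ for $j\leq d-2$, and $\tH_j(\JJ)=0$ in this range.
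\end{proof}

\subsection{Proof of the main theorem}\label{subsec:main}

For the Eisenbud--Goto inequality we also need a lower bound for the degree. For $F\subseteq E$, let $\vol(F)$ be the normalized volume of $\conv F$ with respect to the lattice $\ZZ F$. It equals the degree of the toric ring generated by $F$~\cite[Theorem~4.16]{St}. A \emph{circuit} is a minimal linearly dependent set of edge vectors.

\begin{lemma}\label{lem:volume}
Suppose that every edge lies in a circuit. If $F_0$ is a circuit with $|F_0|>4$ and $\vol(F_0)\geq4$, then $\vol(E)-|E|\geq\vol(F_0)-|F_0|$.
\end{lemma}

\begin{proof}
Let $F_0\subseteq F\subsetneq E$ with $\vol(F)\geq4$. Since every edge lies in a circuit, there is a minimal set $X\subseteq E\setminus F$ that is linearly dependent modulo the span of $F$. Put $l=|X|$. By iteration, it is enough to prove that $\vol(F\cup X)\geq\vol(F)+l$.

If $l=1$, then $\conv(F\cup X)$ has the same dimension as $\conv F$. It is strictly larger, because all edge vectors are vertices of the unit cube, and its lattice is at least as fine. The assertion follows.

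Let $l\geq2$, and choose nonzero scalars $\lambda_x$ such that $\sum_{x\in X}\lambda_xx$ lies in the span of $F$. For $x\in X$, the polytope $\Pi_x=\conv(F\cup X\setminus\{x\})$ is an iterated pyramid over $\conv F$, and it has full dimension in $\conv(F\cup X)$. Its normalized volume with respect to $\ZZ(F\cup X)$ is $\iota_x\vol(F)$, where $\iota_x$ is the index of $\ZZ(F\cup X\setminus\{x\})$. If $\lambda_x$ and $\lambda_{x'}$ have the same sign, then $\Pi_x$ and $\Pi_{x'}$ lie on opposite sides of the hyperplane spanned by $F\cup X\setminus\{x,x'\}$. Hence $\vol(F\cup X)\geq\lceil l/2\rceil\vol(F)$, which is at least $\vol(F)+l$ for $l\geq3$.

It remains to treat $X=\{x,x'\}$. If the signs agree, or if one of the indices exceeds one, then $\vol(F\cup X)\geq2\vol(F)$. Otherwise $\ZZ(F\cup X)=\ZZ F\oplus\ZZ x$ and $x'-x\in\ZZ F$. Let $\pi$ be the projection along $x'-x$. The polytope $\conv(F\cup X)$ is subdivided into $\Pi_{x'}$ and the polytopes $\conv(\Phi\cup X)$, where $\Phi$ runs over the facets of $\conv F$ whose outer normal is positive on $x'-x$. The images of these facets subdivide $\pi(\conv F)$. Thus $\vol(F\cup X)-\vol(F)$ is at least the normalized volume of $\pi(\conv F)$ with respect to $\pi(\ZZ F)$.

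Suppose that this last volume is one. Then $\pi(F)$ is the vertex set of a unimodular simplex, so a linear relation on $F$ has coefficient sum zero on each fiber of $\pi$. No three edge vectors are collinear, so the support of a relation is a union of fibers with two elements. Any two such fibers together are already dependent. Thus every circuit in $F$ has four elements, contrary to $F_0\subseteq F$. The volume is therefore at least two, as required.
\end{proof}

We can now prove the main theorem. From here on, $G$ is an arbitrary graph with at least one edge.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $G^*$ be obtained from $G$ by adding a vertex $v_0$ adjacent to all vertices. It is connected and not bipartite, and its matching number is at most $\nu+1$. The assignments $x_v\mapsto x_vx_{v_0}$ and $x_ux_vt\mapsto x_ux_v$ define a graded isomorphism $\RR(G)\cong k[G^*]$. Hence it suffices to prove the inequalities in (i) and (ii) for edge rings. An edge ring is the tensor product of the edge rings of the components. Under tensor products, regularity and codimension add, and degrees multiply.

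\smallskip
(i) An edge lying in no circuit is a free variable of $k[G]$. Deleting it changes none of the three invariants, so we may assume that there is no such edge. Each component with an edge then has degree at least two. A product of such numbers is at least their sum, so we may also assume that $G$ is connected.

Let $\sum_{j=0}^sh_j^*t^j$ be the $h^*$-polynomial of $\conv E$ with respect to $\ZZ E$, where $h_s^*\neq0$. Hofscheier, Katth\"an and Nill~\cite{HKN} proved that $h_j^*\geq1$ for $0\leq j\leq s$ whenever the lattice points of a lattice polytope affinely generate its lattice, as they do here. Since $\sum_jh_j^*=\deg k[G]$ and $h_1^*\geq\codim k[G]$, we obtain
\begin{equation}\label{eq:HKN}
s\leq\deg k[G]-\codim k[G].
\end{equation}
If $G$ is bipartite, then $k[G]$ is normal~\cite{OH,SVV}, hence Cohen--Macaulay, and $\reg k[G]=s$.

Assume that $G$ is not bipartite, and let $H^i_\mm(k[G])_a\neq0$. By Theorem~\ref{thm:formula}, the poset $\TT_a$ is not acyclic. We use the notation of Proposition~\ref{prop:reduction}. If $W=\varnothing$, then $-a$ is an interior lattice point of the cone. The first dilate of $\conv E$ with an interior lattice point is the $(n-s)$th, so $-|a|/2\geq n-s$. Thus $i+|a|/2\leq s$, and~\eqref{eq:HKN} applies.

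If $W\neq\varnothing$, then $G[P]$ has $m\geq2$ components, and $b(W)\leq m-2$. Choose odd cycles $C$ and $C'$ in two of them, and put $g=(|C|+|C'|)/2$. By Proposition~\ref{prop:reduction}(i),
$$
|a|\leq b(W)+a(P)\leq m-2-|P|\leq-2g.
$$
Let $F_0$ consist of the edges of $C$, of $C'$, and of a shortest path between them, of length $p$. This is a circuit with $2g+p$ elements. Its relation has coefficients $\pm1$ on the cycles and $\pm2$ on the path, so it defines a hypersurface of degree $\vol(F_0)=g+p\geq4$. Lemma~\ref{lem:volume} gives
$$
i+|a|/2\leq n-g\leq n+\vol(E)-|E|=\deg k[G]-\codim k[G].
$$
In view of~\eqref{eq:reg}, this proves (i).

\smallskip
(ii) We may assume that $G$ is connected. If it is bipartite, then $\reg k[G]\leq\nu-1$ by~\cite{HH2}. Suppose that it is not, and let $H^i_\mm(k[G])_a\neq0$.

Let $A\subseteq V$ be nonempty. Suppose that $a$ is nonnegative on $c$ components of $G-A$ and has a negative entry on each of the other $c'$ components. Theorem~\ref{thm:formula} and Proposition~\ref{prop:connectivity} give $n-1-i\geq c-|A|$. Choosing a vertex of negative weight in each of the other components produces an independent set, so $|a|/2\leq-c'-1$ by Lemma~\ref{lem:degree}. Therefore
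\begin{equation}\label{eq:scatter}
i+|a|/2\leq n-2-(c+c'-|A|).
\end{equation}
By the Tutte--Berge formula~\cite[Section~24.1]{Sch}, there is a set $A$ for which $G-A$ has $|A|+n-2\nu$ components of odd order. If $n-2\nu\geq2$, then $A\neq\varnothing$ because $G$ is connected, and~\eqref{eq:scatter} gives $i+|a|/2\leq2\nu-2$. If $n=2\nu$, we reach the same conclusion by taking $A$ to be any single vertex.

Suppose that $n=2\nu+1$. There is then an independent set $X$ with $a(X)\leq-2$. Indeed, if $W\neq\varnothing$, take one vertex from each of two components of $G[P]$. If $W=\varnothing$, then all $n$ entries of $a$ are negative and their sum is even, so one of them is at most $-2$. Lemma~\ref{lem:degree} now gives $i+|a|/2\leq n-3=2\nu-2$. This proves both inequalities.

For sharpness, let $G$ be the disjoint union of $m\geq1$ triangles. Example~\ref{ex:triangles} and Theorem~\ref{thm:formula} give $H^{3m+1}_\mm(k[G^*])_a\neq0$ with $|a|/2=-m-1$. Hence $\reg\RR(G)=\reg k[G^*]\geq2m$, while $G$ and $G^*$ have matching numbers $m$ and $m+1$. A single edge attains the first bound for $\nu=1$.

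\smallskip
(iii) Under the isomorphism $\RR(G)\cong k[G^*]$, the multidegree $a$ has $t$-degree $q=|a|/2-a_{v_0}$. Apply Theorem~\ref{thm:formula} and Lemma~\ref{lem:degree} to $G^*$ with $X=\{v_0\}$. They show that the local cohomology of $\RR(G)$ at its graded maximal ideal vanishes in every $t$-degree $q\geq0$.

We pass to $\RR_+$ by a standard argument; compare~\cite[Lemma~2.3]{Hy}. Fix $q\geq0$, and let $C$ be the part of $t$-degree $q$ of the \v Cech complex of $\RR(G)$ on the generators of $\RR_+$. This is a bounded complex of graded $S$-modules with finitely generated cohomology. Let $\mathfrak n$ be the graded maximal ideal of $S$. Since $\mathfrak n$ and $\RR_+$ together generate the maximal ideal of $\RR(G)$, we have $\mathrm R\Gamma_{\mathfrak n}(C)=0$. Hence $C\otimes_S^{\mathrm L}k\simeq\mathrm R\Gamma_{\mathfrak n}(C)\otimes_S^{\mathrm L}k=0$, and $C$ is exact by Nakayama's lemma.
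\end{proof}

We return to the powers of $I$. Recall that $G$ is \emph{gapfree} if no four of its vertices induce a pair of disjoint edges.

\begin{corollary}\label{cor:powers}
Let $Y=\Proj k[G]$ and $j\geq0$.
\begin{enumerate}
\item Each of the functions $\dim_k(I^q)_{2q+j}$ and $\sum_i(-1)^i\dim_k\Tor_i^S(I^q,k)_{2q+j}$ agrees with a polynomial in $q$ for all $q\geq0$.
\item Suppose that $G$ is gapfree, and let $\mathcal H_j$ be the sheaf on $Y$ associated to the module $\bigoplus_q\Tor_j^S(I^q,k)_{2q+j}$. Then, for all $i$ and all $q\geq0$,
$$
\Tor_i^S(I^q,k)_{2q+j}\cong H^{j-i}(Y,\mathcal H_j(q)).
$$
\end{enumerate}
\end{corollary}

\begin{proof}
The Rees algebra is the direct sum of the finitely generated $k[G]$-modules $M_j=\bigoplus_q(I^q)_{2q+j}$. By Theorem~\ref{thm:main}(iii), for $q\geq0$ the sheaf $\widetilde M_j(q)$ has no higher cohomology, and its space of sections is $(I^q)_{2q+j}$. So $\dim_k(I^q)_{2q+j}$ equals the Hilbert polynomial of $M_j$ for all $q\geq0$.

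The Koszul complex of $\RR(G)$ on the variables of $S$ has a strand $K$ with terms $K_i=\bigwedge^ik^n\otimes M_{j-i}$, and $H_i(K)_q=\Tor_i^S(I^q,k)_{2q+j}$. This gives the rest of (i). It also identifies $H_i(K)_q$ with the hypercohomology $\mathbb H^{-i}(Y,\widetilde K(q))$ for $q\geq0$. If $G$ is gapfree, H\`a~\cite[Lemma~3.5]{Ha} proved that $H_i(K)$ vanishes for $i\neq j$ after any edge is inverted. Thus the only homology sheaf of $\widetilde K$ is $\mathcal H_j$, in position $j$, and (ii) follows.
\end{proof}

\begin{remark}
Corollary~\ref{cor:powers}(ii) identifies the finite length modules that remain undetermined in~\cite[Remark~3.7]{Ha}, and it exhibits the Nevo--Peeva theorem as an instance of Serre vanishing. Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj:EG} for general toric rings, because our argument depends on Tutte's description of the semigroup. Also, Theorem~\ref{thm:formula} expresses the exact value of $\reg k[G]$ through homology, not through a graph invariant alone. In view of Example~\ref{ex:depth}, it would be interesting to know whether this value can depend on the characteristic.
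\end{remark}

\end{document}
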